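\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{Texture 4 zero quark mass matrices: exact solution and the
complete list of natural textures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the Fritzsch-like texture 4 zero {\it ansatz} exactly.
Given CP violation, two hermitian mass matrices can be brought to
this form if and only if a cubic discriminant, built from the
signed masses and the $|V_{ij}|^2$, is not positive, and the
matrices then follow in closed form. Present quark data admit
between eight and twelve such pairs. At rounded central values
there are exactly twelve, of which four are natural. No other
parallel texture with four or more zeros is viable, natural or
not. We also classify all natural texture 4 zero patterns.
Contrary to earlier conclusions, a non-parallel class is viable
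alongside the Fritzsch-like one.
\end{abstract}

The Standard Model accommodates the masses and mixings of the
fermions but does not explain them. In the quark sector, ten
observables derive from two complex $3\times3$ matrices $M_U$ and
$M_D$. These can be taken hermitian, which still leaves eighteen
parameters. A `top-down' theory would predict them. The
`bottom-up' approach asks which simple forms the data allow, and
it is useful to model builders to the extent that its answer is
short and complete.

In this spirit Gupta {\it et al.} \cite{gupta}, building on
\cite{sharma}, combined texture zeros, Weak Basis (WB)
transformations and `naturalness', and concluded from numerical
evidence that the Fritzsch-like texture 4 zero form is the unique
viable option. Our aim is to settle this question analytically. We
first find when this form can be reached and count its
realizations. We then prove its uniqueness among parallel textures
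without using naturalness. Finally, we determine all viable
natural textures with four zeros. No scan or fit is involved, and
all numerical bounds follow from the stated inputs by elementary
arithmetic.

We first recall what is known. The texture 6 zero {\it ansatz} of
Fritzsch \cite{fritzsch} did not survive the heavy top quark.
Attention moved to five zeros \cite{rrr} and to the Fritzsch-like
form \cite{duxing}
\begin{equation}
M_q=\begin{pmatrix}0&A_q&0\\ A_q^*&D_q&B_q\\ 0&B_q^*&C_q\end{pmatrix},
\qquad q=U,D, \label{fl}
\end{equation}
where a conjugate pair of zeros is counted once. Some zeros can be
produced by a WB transformation $M_q\to W^\dagger M_qW$ with $W$
unitary \cite{fx,branco}. Branco {\it et al.} \cite{branco} noted
that (\ref{fl}) has ten parameters, showed that it cannot in
general be reached when the CKM matrix is $V=1$, and reached it
numerically for a realistic $V$. They gave no criterion separating
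the two situations. Later scans by Xing and Zhao \cite{xz} found
two allowed regions, with $C_q/m_3$ near $0.85$ and near $0.5$.

Naturalness was advocated by Peccei and Wang \cite{pw}. We use it
in the form adopted in \cite{gupta}, namely that both matrices
obey
\begin{equation}
|M_{1i}|\le|M_{2j}|\le|M_{33}|,\qquad i=1,2,3,\quad j=2,3.
\label{nat}
\end{equation}
For non-parallel textures, whose zeros lie at different places in
$M_U$ and $M_D$, the literature is divided. Zhou \cite{zhou}
fitted many of them to the much looser data of 2003, and Giraldo
\cite{giraldo} obtained examples numerically by WB
transformations. With precision data, Bagai {\it et al.}
\cite{bagai} examined the combinations having two zeros in each
matrix and concluded that only (\ref{fl}) survives. General and
symmetric matrices \cite{ludl,cox} pose a different problem, which
we do not consider.

To solve (\ref{fl}), note that every hermitian pair with given
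masses and mixings is a WB transform of
\begin{equation}
M_U={\rm diag}(u_1,u_2,u_3),\qquad
M_D=V\,{\rm diag}(d_1,d_2,d_3)\,V^\dagger . \label{basis}
\end{equation}
Here $u_i$ and $d_j$ are the quark masses, non-zero and
non-degenerate, with arbitrary signs. The overall sign of each
matrix is immaterial, so we take $u_3,d_3>0$, which leaves 16 sign
classes. Pairs related by a diagonal $W$ are identified. Consider
the WB invariant cubic
\begin{equation}
f(z)=\det(z-M_D^{-1}M_U)=z^3-a_1z^2+a_2z-a_3 .
\end{equation}
Since $a_1={\rm Tr}\,M_D^{-1}M_U$ and
$a_2=a_3\,{\rm Tr}\,M_U^{-1}M_D$, we have
\begin{equation}
a_1=\sum_{i,j}|V_{ij}|^2\frac{u_i}{d_j},\qquad
a_2=a_3\sum_{i,j}|V_{ij}|^2\frac{d_j}{u_i},\qquad
a_3=\frac{u_1u_2u_3}{d_1d_2d_3}. \label{coef}
\end{equation}
Its discriminant is
\begin{equation}
\Delta=a_1^2a_2^2-4a_2^3-4a_1^3a_3+18a_1a_2a_3-27a_3^2 .
\end{equation}
For matrices of the form (\ref{fl}), $\det M_D=-C_D|A_D|^2\ne0$ and
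\begin{equation}
\det(M_U-zM_D)=-(C_U-zC_D)(A_U-zA_D)(A_U^*-zA_D^*). \label{fact}
\end{equation}
The roots of $f$ are thus $C_U/C_D$, $A_U/A_D$ and $A_U^*/A_D^*$.
They cannot be three distinct real numbers, so $\Delta\le0$.

Conversely, let $\Delta<0$. Take a non-real root $z$ and a unit
vector $w_1$ with $M_Uw_1=zM_Dw_1$. Then
$w_1^\dagger M_Uw_1=z\,w_1^\dagger M_Dw_1$. Both quadratic forms
are real, so both vanish, a standard property of hermitian pencils
\cite{lr}. Hence $w_2=M_Dw_1/\|M_Dw_1\|$ is orthogonal to $w_1$,
and both matrices map $w_1$ to a multiple of $w_2$. Completing
these vectors to a unitary $W=(w_1,w_2,w_3)$ gives (\ref{fl}). If
$\rho$ is the real root, the elements are
\begin{gather}
A_D=\|M_Dw_1\|,\quad A_U=z^*A_D,\quad
C_D=-\frac{d_1d_2d_3}{A_D^2},\quad C_U=\rho\,C_D,\nonumber\\
D_q={\rm Tr}\,M_q-C_q,\qquad B_q=w_2^\dagger M_qw_3 . \label{sol}
\end{gather}
This is a closed form, because $z$ and $\rho$ solve a cubic, $w_1$
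is a normalized non-zero column of ${\rm adj}(M_U-zM_D)$, and
$w_3=(w_1\times w_2)^*$.

There are no further solutions. In any basis where (\ref{fl})
holds, the first vector satisfies
$M_Uw_1=(A_U^*/A_D^*)M_Dw_1$. By (\ref{fact}) this ratio is $z$ or
$z^*$. These roots are simple, so each fixes $w_1$, and then $w_2$
and $w_3$, up to phases. The two solutions are distinct because
$A_U/A_D$ is invariant under rephasing.

It remains to treat $\Delta=0$, for which we assume that the
Jarlskog invariant $J$ is non-zero. Let $z$ be the multiple root,
which is real, and put $N=M_U-zM_D$. If $N=\lambda nn^\dagger$ had
rank at most one, both mass matrices would be real in an
eigenbasis of $M_D$ rephased to make $n$ real, and $J$ would
vanish. So $N$ has rank two, and
${\rm adj}\,N=\lambda w_1w_1^\dagger$ with $Nw_1=0$ and
$\lambda\neq0$. The condition $f'(z)=0$ reads
${\rm Tr}(M_D\,{\rm adj}\,N)=0$, that is, $w_1^\dagger M_Dw_1=0$.
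The construction of $W$ and the uniqueness argument then apply as
before. We arrive at our first result. {\it For any masses and any
mixing with $J\ne0$, a sign class contains exactly two
Fritzsch-like pairs if $\Delta<0$, exactly one if $\Delta=0$, and
none if $\Delta>0$.} For $V=1$ the roots are the real numbers
$u_i/d_i$, which explains the counterexample of \cite{branco}.

To apply this to quarks, we measure $M_U$ in units of $m_t$ and
$M_D$ in units of $m_b$, so that from now on $m_t=m_b=1$. We write
$R=m_s/m_d$ and let ${\cal D}$ be the domain
\begin{equation}
\begin{aligned}
&0.0018\le m_u/m_c\le0.0022, &&0.0035\le m_c\le0.0039,\\
&19.4\le R\le20.4, &&0.018\le m_s\le0.0196,\\
&0.2235\le|V_{us}|,|V_{cd}|\le0.2265,\quad
&&0.039\le|V_{cb}|,|V_{ts}|\le0.044,\\
&0.0034\le|V_{ub}|\le0.0040, &&0.008\le|V_{td}|\le0.0092 .
\end{aligned} \label{dom}
\end{equation}
Each range extends about two standard deviations or more on either
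side of the $M_Z$ scale values of \cite{ahs}, whose masses are
based on \cite{pdg}. The unitarity triangle is non-degenerate on
${\cal D}$, so $J\neq0$. We call a texture viable if it reproduces
some point of ${\cal D}$. As a reference point we take the rounded
central values
\begin{gather}
m_u/m_c=0.002,\quad m_c=0.0037,\quad R=20,\quad m_s=0.0188,\nonumber\\
s_{12}=0.225,\quad s_{23}=0.042,\quad s_{13}=0.0037,\quad
\delta=66^\circ . \label{ref}
\end{gather}
Put $k=m_c/m_s$ and $\ell=m_u/m_d$ in these units, so that
$|a_3|=k\ell$. On ${\cal D}$, using unitarity,
\begin{gather}
0.178<k<0.217,\qquad 0.0062<\ell<0.0098,\qquad
0.998<|V_{tb}|^2<0.9985,\nonumber\\
0.9486<|V_{ud}|^2<0.9501,\qquad 0.9467<|V_{cs}|^2<0.9486,\nonumber\\
0.969<R|V_{us}|^2,\ R|V_{cd}|^2<1.047 . \label{der}
\end{gather}
We also write $\gamma_i=\sum_j|V_{ij}|^2d_j$, and denote the signs
of $u_1,u_2,d_2$ by $\sigma_u,\sigma_c,\sigma_s$.

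The four classes with $d_1,d_2>0$ have no solution, since a
positive definite matrix has no diagonal zero. Consider next the
eight classes with $d_1d_2<0$. By (\ref{dom}) and (\ref{der}), the
rows $i=u,c$ contribute to $a_1$ at most $0.010$ and $0.023$ in
modulus, and the contribution of the row $i=t$ is within $0.041$
of 1. The three rows contribute to $a_2$ at most $0.026$, $0.011$
and $0.003$ in modulus. Hence
\begin{equation}
0.92<a_1<1.08,\qquad |a_2|\le0.04,\qquad 0.0011<|a_3|<0.0022 .
\end{equation}
A cubic with three real roots obeys $a_2^2\ge3a_1a_3$. For $a_3>0$
this is violated, so $\Delta<0$. For $a_3<0$ one has
$f(0)>0>f(1/2)$, so $\Delta>0$. Thus exactly the four classes with
$u_1u_2<0$ have solutions, eight in all.

In the last four classes $d_1,d_2<0$. This case requires $C_D<0$
and is left out of the usual parametrization
\cite{sharma,xz,bagai}. Define
\begin{equation}
X=\frac{|V_{ts}|^2+R|V_{td}|^2}{m_s},\qquad
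Y=k\left(|V_{cs}|^2+R|V_{cd}|^2\right),
\end{equation}
so that $0.14<X<0.21$, $0.34<Y<0.44$ and $Y>1.9k$. Using
unitarity, (\ref{coef}) becomes
\begin{equation}
a_1=1-X-\sigma_cY-\sigma_u\ell p-e_1,\qquad
a_2=-\sigma_c(Y-e_2)-\sigma_u\ell p',
\end{equation}
where
\begin{align*}
p&=|V_{ud}|^2+|V_{us}|^2/R-m_d|V_{ub}|^2 &&\in(0.95,0.96),\\
p'&=-\gamma_c/m_s-\sigma_ck\gamma_t &&\in(0.6,1.1),\\
e_1&=1-|V_{tb}|^2-\sigma_cm_c|V_{cb}|^2 &&\in(0,0.002),\\
e_2&=k\left[(1/m_d+1+R)|V_{ub}|^2-m_sX\right] &&\in(0,0.004).
\end{align*}
For $\sigma_c=+1$ we get $0<a_1<0.54$ and $a_2<-0.32$. Then
$f(-0.1)>0>f(0.1)$, and there is no solution.

For $\sigma_c=-1$ we get $1<a_1<1.32$. If $\rho$ is a real root,
the other two are non-real precisely when
$a_1^2+2a_1\rho-3\rho^2<4a_2$. If $\sigma_u=+1$, then $f(0)>0$ and
we may take $\rho<0$, so $a_1<2\sqrt{a_2}$ suffices. In this case
\[
a_1<1-X+Y-0.95\ell,\qquad
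2\sqrt{a_2}>2\sqrt Y-1.76\,(0.004+1.1\ell).
\]
If $\sigma_u=-1$, then $a_2>Y-0.001$ and $f(0)<0<f(0.007)$, so
$a_1+0.007<2\sqrt{a_2}$ suffices. In this case
\[
a_1<1-X+Y+0.01,\qquad 2\sqrt{a_2}>2\sqrt Y-0.002 .
\]
Both classes therefore have $\Delta<0$ whenever
\begin{equation}
X-(1-\sqrt Y)^2>0.02 . \label{extra}
\end{equation}
At the reference point $X=0.170$ and $Y=0.386$, and the left-hand
side is $0.026$. This gives our second result. {\it At every point
of ${\cal D}$ there are at least eight and at most twelve
Fritzsch-like pairs. There are exactly twelve wherever
(\ref{extra}) holds, in particular at the reference point.} The
four zeros therefore impose no relation among the observables
within ${\cal D}$.

We turn to the other parallel textures. Up to a permutation of the
families, two zeros common to $M_U$ and $M_D$ lie at $\{11,13\}$,
$\{12,13\}$, $\{11,22\}$ or $\{22,13\}$. The first choice is
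(\ref{fl}). The second gives a common eigenvector, hence some
$|V_{ij}|=1$, and is excluded. For the other two, let ${\bf t}$
and ${\bf d},{\bf s},{\bf b}$ be the unit eigenvectors of the
respective quarks. As $|V_{tb}|>0.999$, phases can be chosen so
that $\|{\bf t}-{\bf b}\|<0.045$.

For $\{11,22\}$, let $P$ project onto the first two coordinates.
From ${\rm Tr}\,PM_U=0$ we get $\|P{\bf t}\|^2\le m_u+m_c$. Hence
$\|P{\bf t}\|<0.063$ and $\|P{\bf b}\|^2<0.108^2<0.012$. It follows
that $\|P{\bf s}\|^2=1-|{\bf s}_3|^2\ge|{\bf b}_3|^2>0.988$. But
then ${\rm Tr}\,PM_D=0$ requires
$\|P{\bf b}\|^2\ge0.988m_s-m_d>0.016$, a contradiction.

For $\{22,13\}$, the condition $(M_U)_{22}=0$ similarly gives
$|{\bf t}_2|<0.063$ and $|{\bf b}_2|<0.108$. In either matrix, let
$E$ be the smaller of $M_{11}$ and $M_{33}$, let $A$ be the element
linking that family to the second, and let $m_2$ be the middle
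mass. Since $M_{13}=0$, Cauchy interlacing places $E$ between the
two lower eigenvalues, so $|E|\le m_2$. The matrix $M+m_2$ is
positive semidefinite, so $|A|^2\le m_2(E+m_2)\le2m_2^2$. By the
eigenvalue equation, the component of the heavy eigenvector along
that family is at most $\sqrt2\,m_2/(1-m_2)$ times its second
component in modulus. This bound is below $0.0031$ for ${\bf b}$
and $0.0004$ for ${\bf t}$. Label the families so that $E=M_{11}$
in $M_D$. Then $|{\bf b}_3|^2>0.988$ and $|{\bf t}_3|>0.94$, so
$E=M_{11}$ in $M_U$ as well. The first component of
${\bf t}=V_{td}^*{\bf d}+V_{ts}^*{\bf s}+V_{tb}^*{\bf b}$ now gives
\[
|{\bf s}_1|\le\frac{|{\bf t}_1|+|{\bf b}_1|+|V_{td}|}{|V_{ts}|}<0.326 .
\]
Together with $|{\bf s}_3|^2<0.012$, this implies
$|{\bf s}_2|^2>0.88$. Then $(M_D)_{22}=0$ requires
$|{\bf b}_2|^2\ge0.88m_s-m_d>0.014$, again a contradiction.

Any three zeros include two diagonal or two off-diagonal ones, so
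three common zeros are excluded too. Our third result follows.
{\it If viable hermitian quark mass matrices have two zeros in
common, they are of the form (\ref{fl}) up to a permutation, and
they have no third common zero.} Neither naturalness nor a choice
of signs has been assumed.

We now impose (\ref{nat}) and allow the zeros to lie anywhere. A
zero at $22$, $23$ or $33$ would force the whole first row to
vanish, giving a massless quark. So a natural matrix has at most
two zeros, both in its first row. If it has two, that row is one of
\begin{equation}
a:\ (0,*,0),\qquad b:\ (0,0,*),\qquad c:\ (*,0,0).
\end{equation}
A natural pair thus has at most four zeros, and there are nine
patterns with four. We label them by the types of $(M_U,M_D)$.

The pattern $(c,c)$ has already been excluded. In $(a,c)$ and
$(b,c)$, the first basis vector is an eigenvector of $M_D$ and
$(M_U)_{11}=0$. Hence $\sum_i|V_{ij}|^2u_i=0$ for some $j$. This is
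impossible on ${\cal D}$, where one term exceeds the other two
together: the top term for $j=b$, and the charm term for $j=d,s$.
Likewise $(c,a)$ and $(c,b)$ need $\gamma_i=0$ for some $i$. The
bottom term dominates $\gamma_t$, the strange term dominates
$\gamma_c$, and
\begin{equation}
\frac{|\gamma_u|}{m_s}\ge|V_{us}|^2-\frac{|V_{ud}|^2}{R}
-\frac{|V_{ub}|^2}{m_s}>0.04995-0.04898-0.00089>0 . \label{gst}
\end{equation}
This last exclusion is the only narrow one. The condition
$\gamma_u=0$ is an exact form of the Gatto--Sartori--Tonin relation
\cite{gst}, whose tension with present data was noted in
\cite{ahs}. With the other inputs as in (\ref{ref}) it needs
$R<19.1$, against the measured $19.9\pm0.2$.

There remain the parallel patterns $(a,a)$, $(b,b)$ and the
patterns $(a,b)$, $(b,a)$, which we call crossed. All four need a
vector $x$ with $x^\dagger M_Ux=x^\dagger M_Dx=0$. In the parallel
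case $M_Ux$ must be proportional to $M_Dx$. In the crossed case it
must be orthogonal to $M_Dx$, and the normalized vectors
$x,M_Dx,M_Ux$ then form the required basis.

Take $u_1u_2<0$ and $d_1d_2<0$. In the basis (\ref{basis}) put
$h=10^3M_D$, $x=(1,\zeta,\tau)^T$, $\zeta=\xi+i\eta$ and $g=hx$.
The two quadratic forms vanish when
\begin{gather}
|\zeta|^2=\frac{m_u-\sigma_c|\tau|^2}{m_c}, \label{one}\\
\xi=-\frac{h_{11}-2\eta\,{\rm Im}\,h_{12}+h_{22}|\zeta|^2+r}
{2\,{\rm Re}\,h_{12}}, \label{two}
\end{gather}
where $r=2\,{\rm Re}\,(h_{13}\tau+\zeta^*h_{23}\tau)+h_{33}|\tau|^2$.
Since then $x^\dagger g=0$, the remaining condition is met if
\begin{equation}
\tau=u_2\,\zeta\,\frac{g_3}{g_2}\quad\mbox{(parallel)},\qquad
\tau^*=-\frac{u_2-u_1}{1-u_1}\,\zeta^*\,\frac{g_2}{g_3}
\quad\mbox{(crossed)}. \label{three}
\end{equation}
Fix a sign $\epsilon$. Given $(\xi,\tau)$, define $|\zeta|$ by
(\ref{one}) and set $\eta=\epsilon\sqrt{|\zeta|^2-\xi^2}$. The
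right-hand sides of (\ref{two}) and (\ref{three}) then define a map
$(\xi,\tau)\mapsto(\xi',\tau')$. By Brouwer's fixed point theorem,
an exact solution exists if this map sends the product of a closed
interval and a closed disc continuously into itself. We always use
the disc $|\tau|\le6\times10^{-4}$.

Consider first the crossed case at an arbitrary point of
${\cal D}$. Rephase so that $h_{12}>0$. From
$h_{ij}=10^3\sum_nV_{in}d_nV_{jn}^*$, (\ref{dom}) and (\ref{der}),
\begin{gather*}
|h_{11}|<0.117,\qquad 3.5<h_{12}<4.73,\qquad 3.19<|h_{13}|<4.21,\\
|h_{22}|<20.6,\qquad 38<|h_{23}|<45,\qquad |h_{33}|\le1000 .
\end{gather*}
For $|\xi|\le0.025$ we have $0.00169<|\zeta|^2<0.00231$,
$|\eta|>0.0326$ and $|r|<0.009$. Hence
$|\xi'|<(0.117+0.048+0.009)/7<0.025$. Choose $\epsilon$ so that
$\epsilon\,{\rm Re}\,(ih_{31}^*h_{32})\ge0$. Then
\[
|h_{31}+h_{32}\zeta|^2\ge(3.19-45\times0.025)^2+(38\times0.0326)^2>2.4^2,
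\]
and so $|g_3|>1.8$. As $h_{21}$ and $h_{22}$ are real,
$|g_2|<(5.25^2+1)^{1/2}+0.03<5.4$. Therefore
$|\tau'|<0.00391\times0.0481\times5.4/1.8<6\times10^{-4}$. The
crossed zeros can thus be obtained at every point of ${\cal D}$.

To decide naturalness we need a simple test. In a matrix of type
$a$ or $b$, let $A$ be the non-zero element of the first row and
$B=M_{23}$. Let $C$ be the diagonal element of the family not
linked to the first, so that $C=M_{33}$ for type $a$ and
$C=M_{22}$ for type $b$, and let $D$ be the other of these two. If
the eigenvalues are $\lambda_1,\lambda_2,1$, the characteristic
polynomial gives the familiar relations \cite{xz}
\begin{gather}
D=1+\lambda_1+\lambda_2-C,\qquad
|A|^2=-\lambda_1\lambda_2/C,\nonumber\\
|B|^2=(1-C)(C-\lambda_1)(C-\lambda_2)/C . \label{abd}
\end{gather}
Suppose that $\lambda_1\lambda_2<0$, $|\lambda_1|\le0.001$,
$|\lambda_2|\le0.02$ and $0.04\le C\le0.97$. Then $|A|<0.023$ and
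$0.13<|B|\le0.51$. If $C\ge0.53$, then $|A|<0.01\le D\le0.49$, and
the matrix is natural as type $a$ but not as type $b$. If
$C\le0.47$, then $|A|<C<0.51\le D$, and it is natural as type $b$
but not as type $a$.

We now locate the solutions at the reference point. In the
standard phase convention for $V$, to the digits shown,
\begin{align*}
h_{11}&=0.0137+0.0593\sigma_s, & h_{12}&=4.324\sigma_s+0.063-0.142i,\\
h_{22}&=1.764+17.769\sigma_s, & h_{13}&=1.504-0.182\sigma_s-3.377i,\\
h_{33}&=998.22+0.03\sigma_s, & h_{23}&=41.96-(0.753-0.015i)\sigma_s .
\end{align*}
For either $\sigma_c$ we use the interval
$|\xi-{\rm Re}\,\zeta_0|\le0.0014$, with $\zeta_0$ as follows.
\begin{center}
\begin{tabular}{ccccc}
\hline
$\sigma_s$&$\epsilon$&$\zeta_0$&$|h_{21}+h_{22}\zeta_0|$&
$|h_{31}+h_{32}\zeta_0|$\\ \hline
$+$&$-$&$-0.0114-0.0432i$&4.22&1.81\\
$-$&$-$&$-0.0105-0.0434i$&4.18&1.96\\
$+$&$+$&$-0.0142+0.0424i$&4.22&5.18\\
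$-$&$+$&$-0.0077+0.0440i$&4.18&5.43\\ \hline
\end{tabular}
\end{center}
On these sets $0.0019<|\zeta|^2<0.0021$, $0.040<|\eta|<0.046$,
$|\zeta-\zeta_0|<0.0023$ and $|r|<0.0073$. The numerator in
(\ref{two}) is within $0.011$ of
$h_{11}+0.0122\epsilon+0.002h_{22}$, which puts $\xi'$ in the same
interval. Moreover $4.1<|g_2|<4.3$, and $|g_3|$ is within
$0.1+999|\tau|<0.7$ of the last column.

The parallel map thus gives $|\tau'|<2.6\times10^{-4}$ in all four
rows. For the crossed map take $\sigma_s=-1$. It gives
$|\tau'|<2.6\times10^{-4}$ for $\epsilon=+1$, and
$|\tau'|<0.00371\times0.0459\times4.3/1.26<6\times10^{-4}$ for
$\epsilon=-1$. A fixed point exists in each case, and there
\[
1.26<|g_3|<2.7\quad(\epsilon=-1),\qquad
4.8<|g_3|<5.8\quad(\epsilon=+1).
\]
Also $x^\dagger g=0$ gives $|g_1|<0.21$, so that
$16.8<|g_1|^2+|g_2|^2<18.6$. By (\ref{abd}),
$C_D=17.672\,\|x\|^2/\|g\|^2$. Put $S=|g_3|^2/\|g\|^2$. Since $M_U$
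differs from ${\rm diag}(0,0,1)$ by $m_c$ in norm, $C_U$ is within
$0.004$ of $1-S$ in the parallel case and of $S$ in the crossed
case. The test above then yields the following.
\begin{center}
\begin{tabular}{lcccc}
\hline
&$\epsilon$&$C_U$&$C_D$&natural as\\ \hline
parallel&$-$&$0.69$--$0.93$&$0.68$--$0.97$&$(a,a)$\\
parallel&$+$&$0.32$--$0.46$&$0.33$--$0.45$&$(b,b)$\\
crossed&$-$&$0.07$--$0.31$&$0.68$--$0.97$&$(b,a)$\\
crossed&$+$&$0.54$--$0.68$&$0.33$--$0.45$&$(a,b)$\\ \hline
\end{tabular}
\end{center}

The eight parallel solutions, labelled by
$(\sigma_c,\sigma_s,\epsilon)$, are distinct, so they are the eight
counted earlier. The two values of $\epsilon$ correspond to the
two conjugate roots of $f$, which accounts for the two regions
seen in \cite{xz}. The remaining four solutions have $d_1,d_2<0$.
For these $-m_s\le C_D<0$, so $|A_D|^2\ge m_d>m_s^2\ge C_D^2$, and
(\ref{nat}) fails in either ordering. We have reached our fourth
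result. {\it Natural quark mass matrices have at most four zeros.
Of the nine patterns with four zeros, exactly $(a,a)$, $(b,b)$,
$(a,b)$ and $(b,a)$ have viable natural realizations, and they
form two classes under permutations. At the reference point there
are exactly four natural pairs of the Fritzsch-like type $(a,a)$,
and exactly four of type $(b,b)$.}

The crossed arrangement of zeros is not itself new. It is
contained in some of the five zero patterns of \cite{rrr}, and it
belongs to the family searched in \cite{zhou}. What is proved here
is that it is attainable throughout the present data, has natural
realizations, and is the only natural alternative to (\ref{fl}).
It was discarded in \cite{bagai} by approximating both
diagonalizing matrices by the unit matrix. That step presupposes
$C_U,C_D\simeq1$, whereas in our crossed solutions one of the two
is below $1/2$. We have not counted the crossed solutions, nor
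classified textures that are neither parallel nor natural.

For leptons with massive Dirac neutrinos, our first result applies
unchanged. The exclusion of inverted ordering for natural
Fritzsch-like matrices, reported in \cite{gupta}, also extends in
the Dirac case to all four patterns above. Set $m_\tau=1$ and let
$w$ be the first basis vector. For the charged lepton matrix,
naturalness gives $|A|\le|C|$, so
$|w_\tau|^2\le|A|^2\le(m_em_\mu)^{2/3}<6.7\times10^{-4}$. Its
$(1,1)$ zero gives $m_\mu|w_\mu|^2\le m_e+|w_\tau|^2$. Hence $w$
lies within $7.6^\circ$ of the electron direction and, for
$|U_{e1}|\ge0.80$, within $44.5^\circ$ of $\nu_1$. The $(1,1)$ zero
of the neutrino matrix then requires
$m_1\le\tan^2(44.5^\circ)\max(m_2,m_3)<0.97\max(m_2,m_3)$. Inverted
ordering has $m_3<m_2$ and $m_1>0.98\,m_2$ \cite{pdg}, and is
excluded.

In conclusion, the physical content of the Fritzsch-like texture
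is the single inequality $\Delta\le0$, and its realizations form a
finite set given explicitly by (\ref{sol}). Among parallel
textures it is singled out by the quark data alone. Among natural
textures with four zeros it has exactly one competitor up to
permutations, the crossed texture. Both sets of zeros can be
obtained everywhere in ${\cal D}$, so more precise masses and
mixings within these ranges cannot exclude either of them.

\begin{thebibliography}{99}

\bibitem{gupta}M. Gupta, P. Fakay, S. Sharma, G. Ahuja,
arXiv:1604.03335.

\bibitem{sharma}S. Sharma, P. Fakay, G. Ahuja, M. Gupta,
Phys. Rev. {\bf D 91}, 053004 (2015).

\bibitem{fritzsch}H. Fritzsch, Phys. Lett. {\bf B 70}, 436 (1977);
{\bf B 73}, 317 (1978).

\bibitem{rrr}P. Ramond, R. G. Roberts, G. G. Ross,
Nucl. Phys. {\bf B 406}, 19 (1993).

\bibitem{duxing}D. Du, Z. Z. Xing, Phys. Rev. {\bf D 48}, 2349 (1993).

\bibitem{fx}H. Fritzsch, Z. Z. Xing, Phys. Lett. {\bf B 413}, 396 (1997).

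\bibitem{branco}G. C. Branco, D. Emmanuel-Costa,
R. Gonz\'alez Felipe, Phys. Lett. {\bf B 477}, 147 (2000).

\bibitem{xz}Z. Z. Xing, Z. H. Zhao, arXiv:1501.06346.

\bibitem{pw}R. D. Peccei, K. Wang, Phys. Rev. {\bf D 53}, 2712 (1996).

\bibitem{zhou}Y. F. Zhou, arXiv:hep-ph/0309076.

\bibitem{giraldo}Y. Giraldo, Phys. Rev. {\bf D 86}, 093021 (2012).

\bibitem{bagai}A. Bagai, A. Vashisht, N. Awasthi, G. Ahuja, M. Gupta,
arXiv:2110.05065.

\bibitem{ludl}P. O. Ludl, W. Grimus, arXiv:1501.04942.

\bibitem{cox}P. Cox, M. Hayat, R. R. Volkas, arXiv:2609.12635.

\bibitem{lr}P. Lancaster, L. Rodman, SIAM Rev. {\bf 47}, 407 (2005).

\bibitem{ahs}S. Antusch, K. Hinze, S. Saad, arXiv:2510.01312.

\bibitem{pdg}S. Navas {\it et al.} (Particle Data Group),
Phys. Rev. {\bf D 110}, 030001 (2024).

\bibitem{gst}R. Gatto, G. Sartori, M. Tonin,
Phys. Lett. {\bf B 28}, 128 (1968).

\end{thebibliography}
\end{document}
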